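\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\Allow}{Allow}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Top}{top}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Realizing closed ideals of jets]{A short proof that closed ideals in certain rings of jets come from semi-algebraic sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I^m(E)$ be the ideal formed by the $m$-jets at the origin of the $C^m$ functions that vanish on $E\subset\R^n$. When $m=1$, $n=1$ or $m+n\le5$, and for two families of ideals of $2$-jets, Fefferman and Shaviv proved that the ideals of this form are exactly the implication-closed ones, and that $E$ may be taken semi-algebraic. Their proof lists the closed ideals and builds a set for each. We give a short, self-contained proof in which two general constructions replace almost all of this work. The classification of closed ideals then follows, with one correction.
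\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $m,n\ge1$, and let $\cP_0^m(\R^n)$ be the ring of real polynomials in $n$ variables of degree at most $m$ without constant term, products being truncated at degree $m$. The Taylor polynomial of order $m$ of $f$ at the origin is denoted by $J^m(f)$. A set $E\subset\R^n$ with $0\in E$ determines the ideal
\[
I^m(E)=\{J^m(f): f\in C^m(\R^n),\ f|_E=0\}\lhd\cP_0^m(\R^n).
\]
Fefferman and Shaviv \cite{FS1} found a property shared by all such ideals: they are \emph{closed}, in a sense recalled in Section \ref{sec:setting}. In \cite{FS2} they established the converse in several cases, using semi-algebraic sets. In those cases this confirms N.~Zobin's conjecture that semi-algebraic sets already produce all the ideals $I^m(E)$.

\subsection*{Main results} Our purpose is to give a simpler proof of their theorem.

\begin{theorem}[{\cite[Theorem 1.1]{FS2}}]\label{thm:main}
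Suppose that $I\lhd\cP_0^m(\R^n)$ falls under one of these cases:
\begin{enumerate}
\item $m=1$, or $n=1$, or $m+n\le5$;
\item $m=2$ and $I$ has a single generator;
\item $m=2$ and $I$ is generated by two quadratic forms in disjoint sets of variables.
\end{enumerate}
Then three conditions on $I$ are equivalent:
\begin{itemize}
\item it is closed;
\item it equals $I^m(E)$ for a closed set $E\ni0$;
\item it equals $I^m(E)$ for a closed semi-algebraic set $E\ni0$.
\end{itemize}
\end{theorem}

The same argument covers every ideal generated by diagonal quadratic forms when $m=2$ (Proposition \ref{prop:diag}). It also covers a class of ideals generated by forms of degree $m$, for arbitrary $m$, which includes all such ideals in two variables (Proposition \ref{prop:forms}).

\subsection*{The approach} The only earlier proof known to us is the original one. It classifies the closed ideals by a nested case analysis, and then computes $I^m(E)$ for one set after another; there are eight examples in \cite[Section 7]{FS2} and seventeen in \cite[Section 8]{FS2}. Case (3) takes nine further computational lemmas.

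We use two constructions instead. For an ideal $I$ of diagonal quadratic forms we take
\[
E=\{x: p(x)=p(1,\dots,1)\,|x|^4\text{ for all }p\in I\}.
\]
The substitution $u_i=x_i^2$ reduces the computation of $I^2(E)$ to linear algebra, and Cases (2) and (3) follow. For an ideal of forms of degree $m$ we work at one common zero at a time. We split that zero, which may be multiple, into finitely many real points that merge as one approaches the origin. A single application of Taylor's formula computes the ideal of the resulting union of arcs, and sets with different tangent directions are then glued. In Case (1), only the ideals of $\cP_0^3(\R^2)$ of order $2$ need a substantial separate argument.

\subsection*{Splitting a multiple zero -- motivating example} The ideal $\langle x^3,x^2y\rangle\lhd\cP_0^3(\R^2)$ consists of the cubic forms with a double zero at $(0,1)$. Let $E$ be the union of the arcs $x=y^{4/3}$ and $x=2y^{4/3}$, $y\ge0$. Multiply $(x-y^{4/3})(x-2y^{4/3})$ by $x$ or by $y$, and cut off the terms of degree greater than $3$ outside a cone around $(0,1)$. This shows that $x^3,x^2y\in I^3(E)$. Conversely, on the first arc $y,x,y^2,xy,x^2,y^3$ become distinct powers of $y$ with exponents at most $3$, so none of them occurs in a jet of $I^3(E)$. Rolle's theorem, applied between the two arcs, excludes $xy^2$. Proposition \ref{prop:arcs} is the general form of this computation.

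\subsection*{The relation to earlier work} No result of \cite{FS1,FS2} is used without proof, but several ingredients are due to their authors. The definitions of Section \ref{sec:setting}, and Theorem \ref{thm:closed} with its patching argument, are from \cite{FS1}. Lemma \ref{lem:local} is a simple variant of \cite[Corollary 3.18]{FS1}. The contents of Section \ref{sec:easy} and the normal forms of Section \ref{sec:32} are essentially in \cite{FS2}. Quartic perturbations, and the use of sign symmetry to eliminate mixed terms, appear in \cite[Section 6]{FS2}, and several examples in \cite[Section 8]{FS2} are unions of tangent arcs.

The substitution $u_i=x_i^2$ is the idea behind Whitney's theorem on even functions \cite{W1}, and describing an ideal one zero at a time is in the spirit of his spectral theorem \cite{W2}. It is classical that the limit of a finite set shrinking homothetically to a point is described by the top-degree forms of its equations; see de Boor and Ron \cite{BR} for this idea in interpolation theory.

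\subsection*{Structure of this paper} \textbf{Sections \ref{sec:setting}} and \textbf{\ref{sec:easy}} contain the definitions and elementary tools. The first construction is in \textbf{Section \ref{sec:diag}}, and \textbf{Section \ref{sec:small}} disposes of the smallest rings. The second construction is in \textbf{Section \ref{sec:forms}}. \textbf{Sections \ref{sec:32}} and \textbf{\ref{sec:23}} finish the proof of Theorem \ref{thm:main}. \textbf{Section \ref{sec:class}}, which that proof does not need, derives the classification.

\section{The setting}\label{sec:setting}

\subsection*{Notation} Ideals are understood to be linear subspaces, and $\langle\,\cdots\rangle_m$ denotes the ideal generated in $\cP_0^m(\R^n)$. We write $H_k$ for the space of forms of degree $k$; every subspace of $H_m$ is an ideal. The \emph{lowest form} of a non-zero jet is its non-zero homogeneous part of least degree, and that degree is its \emph{order}. Homogeneous functions are positively homogeneous. A \emph{conic cutoff} is a smooth function on $\R^n\setminus\{0\}$ that is homogeneous of degree $0$. We put $\Ann_K(\rho)=\{x:\rho/K<|x|<K\rho\}$.

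A function $g$ is \emph{flat} if it is $C^m$ near the origin and $J^m(g)=0$. Equivalently, $g(0)=0$, $g$ is $C^m$ in a punctured neighborhood of $0$, and $\partial^\alpha g=o(|x|^{m-|\alpha|})$ for $|\alpha|\le m$. Hence multiplication by a conic cutoff preserves flatness. A jet lies in $I^m(E)$ if and only if it agrees with a flat function on $E$ near the origin.

An ideal is \emph{realizable} if it equals $I^m(E)$ for a closed semi-algebraic set $E\ni0$. A \emph{coordinate change} is a polynomial map $\psi:\R^n\to\R^n$ with $\psi(0)=0$ and $D\psi(0)$ invertible. It induces the automorphism $p\mapsto J^m(p\circ\psi)$, which takes $I^m(E)$ to $I^m(\psi^{-1}(E))$ and so preserves realizability. Ideals related by such an automorphism are \emph{equivalent}.

\subsection*{Preliminaries}

\begin{definition}[allowed directions; {\cite[Definition 2.6]{FS1}}]
A direction $\omega\in S^{n-1}$ is \emph{forbidden} for an ideal $I$ if there are $Q_1,\dots,Q_L\in I$ and $c>0$ such that $\sum|Q_l(x)|>c|x|^m$ whenever $x\neq0$ is small enough and $x/|x|$ is close enough to $\omega$. The other directions are \emph{allowed}; they form the set $\Allow(I)$.
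\end{definition}

\begin{definition}[closed ideals; {\cite[Definitions 2.10 and 2.12]{FS1}}]\label{def:closed}
An ideal $I$ \emph{implies} $p\in\cP_0^m(\R^n)$ if there are $A>0$ and $Q_1,\dots,Q_L\in I$ with this property. To each $\epsilon>0$ there correspond $\delta,r>0$ such that, for every $\rho\in(0,r]$, some $F,S_1,\dots,S_L\in C^m(\Ann_4(\rho))$ satisfy
\[
|\partial^\alpha F|\le\epsilon\rho^{m-|\alpha|},\qquad|\partial^\alpha S_l|\le A\rho^{-|\alpha|}\qquad(|\alpha|\le m),
\]
and $p=F+\sum S_lQ_l$ at all $x\in\Ann_2(\rho)$ for which $x/|x|$ is at distance less than $\delta$ from an allowed direction. An ideal implies its own members; it is \emph{closed} if it implies nothing else.
\end{definition}

We record three immediate consequences.
\begin{itemize}
\item[(A1)] The lowest form of a non-zero $p\in I$ vanishes on $\Allow(I)$. Indeed, near any direction where it does not vanish, $|p(x)|>c|x|^m$ for small $x\ne0$.
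\item[(A2)] By compactness of the sphere, $\Allow(I)=\emptyset$ if and only if $\sum|Q_l(x)|\ge c|x|^m$ near $0$ for some $Q_l\in I$ and $c>0$. This condition is invariant under coordinate changes.
\item[(A3)] If $\Allow(I)=\emptyset$, then $I$ implies every jet.
\end{itemize}

\begin{theorem}[{\cite[Theorem 2.18]{FS1}}]\label{thm:closed}
Every ideal $I=I^m(E)$ is closed.
\end{theorem}

\begin{proof}
Let $I$ imply $p$, with $A,Q_l$ as in Definition \ref{def:closed}, and choose flat functions $g_l$ equal to $Q_l$ on $E$. All members of $I$ are $o(|x|^m)$ on $E$, so every limit point of $x/|x|$ as $x\to0$ in $E\setminus\{0\}$ is allowed. Thus, for any $\delta$, all small non-zero $x\in E$ meet the condition on $x/|x|$ in Definition \ref{def:closed}. Apply that definition with $\rho_j=2^{-j}$, letting $\epsilon$ tend to $0$ slowly enough as $j\to\infty$. For large $j$ we get functions $G_j=F_j+\sum_lS_{l,j}g_l$ on $\Ann_4(\rho_j)$ with
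\[
G_j=p\ \text{ on }E\cap\Ann_2(\rho_j),\qquad\sup|\partial^\alpha G_j|=o(\rho_j^{m-|\alpha|})\quad(|\alpha|\le m).
\]
Take $\chi\in C_c^\infty(\Ann_2(1))$ with $\sum_{j\in\mathbb Z}\chi(2^jx)=1$ for $x\ne0$. The sum of $\chi(2^jx)G_j(x)$ over large $j$ is flat and equals $p$ on $E$ near $0$. Hence $p\in I$.
\end{proof}

By (A3), a closed ideal with no allowed direction is $\cP_0^m(\R^n)=I^m(\{0\})$. So Theorem \ref{thm:main} is reduced to showing that, in Cases (1)--(3),
\begin{equation}\label{eq:goal}
\text{a closed ideal with an allowed direction is realizable.}
\end{equation}
From now on closedness is used only through the next lemma. Its hypothesis can be checked in any linear coordinates.

\begin{lemma}\label{lem:local}
Let $\Allow(I)$ be finite and $p\in\cP_0^m(\R^n)$. Suppose that each $\omega\in\Allow(I)$ lies in an open cone on which
\begin{equation}\label{eq:local}
p=\sum_lS_lQ_l+R.
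\end{equation}
Here $Q_l\in I$, the $S_l$ are smooth and homogeneous of degree $0$, and $R$ is smooth and homogeneous of degree $m$ with $\partial^\alpha R(\omega)=0$ for $|\alpha|\le m$; all of these may depend on $\omega$. Then $I$ implies $p$.
\end{lemma}

\begin{proof}
Shrink the cones to make them disjoint. Multiply each $S_l$ by a conic cutoff that is supported in its cone and equals $1$ near $\omega$. These products, for all $\omega$ together, are the multipliers required in Definition \ref{def:closed}; they fix $A$. Let $\chi\in C_c^\infty(\R^n)$ equal $1$ on the unit ball, and put $R_\delta(x)=R(x)\,\chi\big((x/|x|-\omega)/\delta\big)$ for small $\delta$. On the support of $R_\delta$ we have $|\partial^\alpha R|\le C\delta^{m+1-|\alpha|}|x|^{m-|\alpha|}$. By Leibniz's rule, $|\partial^\alpha R_\delta|\le C'\delta|x|^{m-|\alpha|}$ for $|\alpha|\le m$. Given $\epsilon$, take $\delta$ small and let $F$ be the sum of the $R_\delta$ over all $\omega$.
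\end{proof}

\section{Two lemmas and some plane curves}\label{sec:easy}

We say that a set $E\ni0$ \emph{points in the direction} $\omega$ if $x/|x|\to\omega$ as $x\to0$ in $E\setminus\{0\}$.

\begin{lemma}[gluing]\label{lem:glue}
If $E_1,\dots,E_r$ point in distinct directions $\omega_1,\dots,\omega_r$, then $I^m(\bigcup E_j)=\bigcap I^m(E_j)$.
\end{lemma}

\begin{proof}
The inclusion $\subset$ is clear. Suppose $p=g_j$ on $E_j$, with $g_j$ flat. Take conic cutoffs $\theta_j$ with disjoint supports and $\theta_j=1$ near $\omega_j$. Then $\sum\theta_jg_j$ is flat and equals $p$ on $\bigcup E_j$ near $0$.
\end{proof}

\begin{lemma}[removing a variable]\label{lem:linear}
Suppose that $I\lhd\cP_0^m(\R^n)$ has an allowed direction and contains a jet of order $1$. Then $n\ge2$, and $I$ is equivalent to $\langle x_n\rangle_m+I'$ for an ideal $I'\lhd\cP_0^m(\R^{n-1})$ with an allowed direction. If $I'$ is realizable, so is $I$.
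\end{lemma}

\begin{proof}
By (A1), $n\ge2$. Take the given jet as the coordinate $x_n$, and let $I'$ consist of the members of $I$ that depend only on $x'=(x_1,\dots,x_{n-1})$. Then $I=\langle x_n\rangle_m+I'$. An inequality $\sum|Q_l(x')|\ge c|x'|^m$ near $0$ would give $|x_n|+\sum|Q_l(x')|\ge c'|x|^m$, so $I'$ has an allowed direction by (A2). Finally, $I^m(E'\times\{0\})=\langle x_n\rangle_m+I^m(E')$, as one sees by restricting functions to $x_n=0$ and by extending them independently of $x_n$.
\end{proof}

\begin{example}\label{ex:curves}
Let $m\ge2$. The following ideals in the variables $x,y$ are realizable:
\begin{equation}\label{eq:six}
\langle xy\rangle_m,\qquad\langle x^2,xy\rangle_m,\qquad\langle x^2-cy^3,xy^2\rangle_3,\qquad\langle x^2-cy^3\rangle_3\qquad(c=0,1).
\end{equation}

Indeed, the first is the ideal of the union of the two axes. For rational $a>1$ let $C_a=\{(t^a,t):t\ge0\}$. Then
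\[
I^m(C_a)=\{p: p(t^a,t)=o(t^m)\text{ as }t\downarrow0\},
\]
because any such $p$ agrees on $C_a$ with a combination of the flat functions $|y|^b$, $b>m$. Taking $a=m-\frac12$ gives the second ideal. Taking $m=3$, with $a=\frac32$ if $c=1$ and $a=\frac74$ if $c=0$, gives the third.

For the last ideal, keep this value of $a$ and let $E=\{(\pm t^a,t):t\ge0\}$. On $E$ the jet $x^2-cy^3$ equals $0$ or $|y|^{7/2}$, so
\[
\langle x^2-cy^3\rangle_3\subset I^3(E)\subset I^3(C_a)=\langle x^2-cy^3\rangle_3+\R xy^2.
\]
If $f\in C^3$ vanishes on $E$, Rolle's theorem gives $\partial_xf(\xi_t,t)=0$ with $|\xi_t|<t^a$. If $J^3(f)$ were $xy^2$, we would have $\partial_xf(\xi_t,t)=t^2+o(t^2)$. Hence $xy^2\notin I^3(E)$.
\end{example}

\section{Diagonal quadratic forms and principal ideals in $\cP_0^2(\R^n)$}\label{sec:diag}

\begin{proposition}\label{prop:diag}
Let $I$ be a space of diagonal quadratic forms on $\R^n$ with a common zero $\omega\in S^{n-1}$. Then $I=I^2(E)$ for the algebraic set
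\[
E=\{x: p(x)=p(1,\dots,1)\,|x|^4\text{ for all }p\in I\}.
\]
\end{proposition}

\begin{proof}
Clearly $I\subset I^2(E)$. Identify $\sum a_ix_i^2$ with $a\in\R^n$, and let $L=I^\perp$ and $\mathbf 1=(1,\dots,1)$. Then $x\in E$ if and only if $(x_1^2,\dots,x_n^2)-|x|^4\mathbf 1\in L$. Also $w=(\omega_1^2,\dots,\omega_n^2)\in L$. For small $t>0$ the entries of
\[
u(t)=(t-nt^2)w+t^2\mathbf 1
\]
are positive and add up to $t$. Taking square roots entrywise, we get $x(t)=\sqrt{u(t)}\in E$.

Let $f\in C^2(\R^n)$ vanish on $E$. Since $E$ is invariant under sign changes of the coordinates, $f$ vanishes at the vertices of the box $\prod[-x_i(t),x_i(t)]$. By Rolle's theorem, applied once or twice, each $\partial_if$ and each $\partial_i\partial_jf$ with $i\ne j$ has a zero in this box. Letting $t\to0$ we obtain $J^2(f)=\sum a_ix_i^2$ for some $a\in\R^n$. It remains to show that $a\perp L$.

First, $0=f(x(t))=t\,a\cdot w+o(t)$, so $a\cdot w=0$. Next, averaging over the sign changes, we may assume that $f$ is even in each variable. Then $\partial_if=0$ on $\{x_i=0\}$, and the mean value theorem gives $\partial_if(x(t))/(2x_i(t))\to a_i$ as $t\to0$. Let $v\in L$ satisfy $\sum v_i=0$. For fixed $t$ and small $|s|$ we have $\sqrt{u(t)+sv}\in E$. Differentiating $f$ along this curve at $s=0$ gives
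\[
\sum_iv_i\,\frac{\partial_if(x(t))}{2x_i(t)}=0,
\]
and so $a\cdot v=0$. These vectors $v$, together with $w$, span $L$.
\end{proof}

\begin{corollary}\label{cor:23}
In Cases (2) and (3) of Theorem \ref{thm:main}, an ideal with an allowed direction is realizable.
\end{corollary}

\begin{proof}
An ideal generated by one jet of order $1$ is equivalent to $\langle x_n\rangle_2=I^2(\{x_n=0\})$. Otherwise the generators are quadratic forms, and a linear coordinate change makes them diagonal. They have a common zero by (A1), so Proposition \ref{prop:diag} applies.
\end{proof}

\section{The easy cases: $n=1$, $m=1$ or $m=n=2$}\label{sec:small}

\begin{proposition}\label{prop:small}
If $n=1$, $m=1$ or $m=n=2$, then every ideal $I$ with an allowed direction is realizable.
\end{proposition}

\begin{proof}
If $n=1$, then $I=\{0\}=I^m(\R)$ by (A1). If $m=1$, then $I$ is a space of linear forms, and their common kernel realizes it. Let $m=n=2$. If $I$ contains a jet of order $1$, use Lemma \ref{lem:linear} and the case $n=1$. Otherwise (A1) gives $I\subset\Span\{x^2,xy\}$ in suitable linear coordinates. If equality holds, use Example \ref{ex:curves}. If not, $I$ is principal and Corollary \ref{cor:23} applies.
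\end{proof}

\section{Ideals generated by forms of degree $m$}\label{sec:forms}

Throughout this section $m,n\ge2$. For a finite set $V\subset\R^d$, let $\Top(V)$ be the space of polynomials $P$ such that, for every $k\ge0$, the homogeneous part $P_k$ of degree $k$ agrees on $V$ with a polynomial of degree less than $k$ (with $0$, if $k=0$). For instance, Lagrange interpolation gives
\begin{equation}\label{eq:line}
\Top(\{0,1,\dots,k-1\})=w^k\,\R[w].
\end{equation}

\begin{proposition}\label{prop:arcs}
Let $1\le d\le n-1$, and let $\phi:\R^d\to\R^{n-1}$ be a polynomial map of the form $\phi(w)=(w,h(w))$ with $\phi(0)=0$. Let $V\subset\R^d$ be a finite set containing $0$, on which every function agrees with a polynomial of degree at most $m$. Then
\[
K=\{p\in H_m:\ p(\phi(\cdot),1)\in\Top(V)\}
\]
equals $I^m(E)$ for a closed semi-algebraic set $E$ that points in the direction $e_n=(0,\dots,0,1)$.
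\end{proposition}

\begin{proof}
Put $N=m^{n-1}$ and $\gamma(s)=(s,s^m,\dots,s^{m^{n-2}})\in\R^{n-1}$. By uniqueness of expansions in base $m$, composition with $\gamma$ turns the monomials of degree less than $m$ into distinct powers $s^j$ with $j<N$. Define
\[
X(s,w)=s^N\big(\phi(w)+\gamma(s),\,1\big),\qquad E=\{X(s,sv): s\ge0,\ v\in V\}.
\]
This finite union of polynomial arcs is closed and semi-algebraic, and it points in the direction $e_n$. For $p\in H_m$ and $P(w)=p(\phi(w),1)$ there is a polynomial $T$ such that
\begin{equation}\label{eq:pX}
p(X(s,w))=s^{Nm}\big(P(w)+sT(s,w)\big).
\end{equation}

\emph{Proof that $K\subset I^m(E)$.} Let $p\in K$. Then $P_0=0$, and for $k\ge1$ we have $P_k=r_k$ on $V$ with $\deg r_k<k$. Hence $T'(s,w)=\sum_{1\le k\le\deg P}s^{k-1}r_k(w/s)$ is a polynomial, and $P(sv)=sT'(s,sv)$ for $v\in V$. By \eqref{eq:pX}, at a point $x=X(s,w)$ of $E$, with $w=sv$ and $s>0$,
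\[
p(x)=x_n^m\,s\,(T+T')(s,w),\qquad\text{where}\quad s=x_n^{1/N},\quad w_i=\frac{x_i}{x_n}-\gamma_i(x_n^{1/N}).
\]
As a function of $x$, the right side is a finite sum of smooth functions on $\{x_n>0\}$, each homogeneous of degree greater than $m$. Multiply it by a conic cutoff that is supported in $\{x_n>0\}$ and equals $1$ near $e_n$. The result is flat and agrees with $p$ on $E$ near $0$.

\emph{Proof that $I^m(E)\subset K$.} Let $f\in C^m(\R^n)$ vanish on $E$, and write $f=p+g$ with $p=J^m(f)$ and $g$ flat. Suppose that $p$ has a lowest form $q$ of degree less than $m$. Then $f(X(s,0))=0$ gives $q(\gamma(s),1)=O(s^N)$, contrary to the choice of $\gamma$. So $p\in H_m$.

Now let $G_s(w)=s^{-Nm}f(X(s,w))$. For bounded $w$ we have $X=O(s^N)$. By the chain rule, each $w$-derivative of $g(X(s,w))$ of order at most $m$ is a sum of terms $O(s^{N|\beta|})\,(\partial^\beta g)(X)$ with $|\beta|\le m$, and each of these is $o(s^{Nm})$. Together with \eqref{eq:pX}, this shows that $G_s\to P$ in $C^m$ on bounded sets as $s\downarrow0$. Fix $k\le m$. Taylor's formula gives
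\[
0=s^{-k}G_s(sv)=r_s(v)+P_k(v)+o(1)\qquad(v\in V),
\]
where $r_s$ is a polynomial of degree less than $k$. The restrictions of such polynomials to $V$ form a linear, hence closed, subspace of $\R^V$. So $P_k|_V$ belongs to this subspace. For $k>m$ the same holds by the hypothesis on $V$. Thus $P\in\Top(V)$.
\end{proof}

\begin{definition}
Let $I$ be a subspace of $H_m$, and let $Z(I)\subset S^{n-1}$ be the set of common zeros of its members. For $\omega\in Z(I)$, let $I_\omega$ be the space of all $p\in H_m$ that have a representation \eqref{eq:local} on an open cone containing $\omega$. Call $\omega$ \emph{curvilinear} if the gradients at $\omega$ of the members of $I$ span a space of dimension at least $n-2$.
\end{definition}

Note that $\Allow(I)\subset Z(I)$ by (A1), that $I\subset I_\omega$, and that all members of $I_\omega$ vanish at $\omega$. When $n=2$ every zero is curvilinear.

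\begin{lemma}\label{lem:curv}
If $\omega\in Z(I)$ is curvilinear, then $I_\omega=I^m(E_\omega)$ for a closed semi-algebraic set $E_\omega$ that points in the direction $\omega$.
\end{lemma}

\begin{proof}
Rotate so that $\omega=e_n$, and write $\hat p=p(\cdot,1)$. In the ring of smooth germs at $0\in\R^{n-1}$, let $\mathfrak a$ be the ideal generated by the $\hat Q$, $Q\in I$, and by the germs with zero $m$-jet. By homogeneity, a form $p\in H_m$ lies in $I_\omega$ if and only if $\hat p\in\mathfrak a$.

Since $\partial_nQ(e_n)=mQ(e_n)=0$ for $Q\in I$, there are $Q_1,\dots,Q_{n-2}\in I$ such that the $\hat Q_j$ have independent gradients at $0$. After a permutation of the first $n-1$ variables, $x_1,\hat Q_1,\dots,\hat Q_{n-2}$ are local coordinates. So the common zero set of the $\hat Q_j$ near $0$ is a smooth curve $\phi(w)=(w,h(w))$, $w\in\R$. By Hadamard's lemma, every germ vanishing on this curve lies in $\mathfrak a$. (For $n=2$, take $\phi(w)=w$.)

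Choose $f_0\in\mathfrak a$ so that the order of vanishing $k$ of $f_0\circ\phi$ at $0$ is least. Then $1\le k\le m+1$, as $x_1^{m+1}\in\mathfrak a$. If $f\circ\phi=O(|w|^k)$, then $f-\sigma(x_1)f_0$ vanishes on the curve for a suitable smooth $\sigma$, so $f\in\mathfrak a$. Therefore
\begin{equation}\label{eq:order}
I_\omega=\{p\in H_m:\ p(\phi(w),1)=O(|w|^k)\}.
\end{equation}
As $k\le m+1$, we may replace $h$ here by its Taylor polynomial of order $m$. Now use \eqref{eq:line} and Proposition \ref{prop:arcs} with $V=\{0,\dots,k-1\}$.
\end{proof}

\begin{proposition}\label{prop:forms}
Let $I\subset H_m$ be a subspace such that $Z(I)$ is non-empty and consists of curvilinear zeros. Then $I$ is realizable provided that
\begin{equation}\label{eq:cap}
I=\bigcap_{\omega\in Z(I)}I_\omega.
\end{equation}
Moreover, \eqref{eq:cap} holds if $I$ is closed and $Z(I)$ is finite.
\end{proposition}

\begin{proof}
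Since $\dim H_m<\infty$, finitely many $\omega$ suffice in \eqref{eq:cap}. By Lemmas \ref{lem:curv} and \ref{lem:glue}, the union of the corresponding sets $E_\omega$ realizes $I$. The last assertion follows from Lemma \ref{lem:local}.
\end{proof}

\section{The $C^3(\R^2)$ case}\label{sec:32}

\begin{proposition}\label{prop:32}
A closed ideal $I\lhd\cP_0^3(\R^2)$ with an allowed direction is realizable.
\end{proposition}

\begin{proof}
If $I$ contains a jet of order $1$, use Lemma \ref{lem:linear} and Proposition \ref{prop:small}. If $I\subset H_3$, then either $I=\{0\}=I^3(\R^2)$, or $Z(I)$ is finite and Proposition \ref{prop:forms} applies. So let the least order of a jet in $I$ be $2$. We show that $I$ is equivalent to one of the ideals \eqref{eq:six}. Let $x$ be a non-zero linear form that vanishes at an allowed direction. By (A1),
\begin{equation}\label{eq:div}
\text{$x$ divides the lowest form of every non-zero jet in $I$.}
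\end{equation}

\textbf{A. Assume that the quadratic part of every jet in $I$ is a multiple of $x^2$.} Multiplying a jet of order $2$ by the coordinates $x,y$ gives $x^3,x^2y\in I$. So $I$ contains a jet $x^2+2bxy^2-cy^3$. Take $x+by^2$ as the new first coordinate and rescale $y$. This preserves \eqref{eq:div} and turns the jet into $x^2-cy^3$ with $c\in\{0,1\}$. Now $I$ is spanned by this jet and by cubic forms divisible by $x$. Hence $I$ is $\langle x^2-cy^3\rangle_3$ or $\langle x^2-cy^3,xy^2\rangle_3$.

\textbf{B. Assume that some quadratic part is not a multiple of $x^2$.} By \eqref{eq:div} we may choose the linear coordinate $y$ so that this quadratic part is $xy$. Then $x^2y,xy^2\in I$, and $I$ contains a jet
\[
Q=xy+ax^3+by^3=J^3\big((x+by^2)(y+ax^2)\big).
\]
If $I=\langle Q\rangle_3$, then $I$ is equivalent to $\langle xy\rangle_3$. Otherwise, reducing modulo $Q,x^2y,xy^2$ and using \eqref{eq:div}, we find a non-zero jet $\alpha x^2+\beta x^3+\gamma y^3$ in $I$. If $\alpha\ne0$, multiply it by $x$; if $\alpha=0$, then $\gamma=0$ by \eqref{eq:div}. Either way $x^3\in I$. Thus $xy+by^3\in I$, and the allowed directions lie on the line $x=0$. Near them
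\[
x^2+bxy^2=\frac xy\,(xy+by^3),
\]
so $x^2+bxy^2\in I$ by Lemma \ref{lem:local}. With $X=x+by^2$ we conclude that $I$ contains
\[
\Span\{x^2,\ xy+by^3,\ x^3,\ x^2y,\ xy^2\}=\langle X^2,Xy\rangle_3.
\]
In $H_2\oplus H_3$ this space has the complement $\Span\{y^2,y^3\}$, which meets $I$ only in $0$ by \eqref{eq:div}. Hence $I=\langle X^2,Xy\rangle_3$.
\end{proof}

\section{The $C^2(\R^3)$ case}\label{sec:23}

\begin{proposition}\label{prop:23}
A closed ideal $I\lhd\cP_0^2(\R^3)$ with an allowed direction is realizable.
\end{proposition}

\begin{proof}
If $I$ contains a jet of order $1$, use Lemma \ref{lem:linear} and Proposition \ref{prop:small}. If $I$ is principal, use Corollary \ref{cor:23}. So let $I\subset H_2$ and $\dim I\ge2$.

\textbf{A. Assume that all zeros are curvilinear and $Z(I)$ is finite.} Then Proposition \ref{prop:forms} applies.

\textbf{B. Assume that all zeros are curvilinear and $Z(I)$ is infinite.} Two conics without a common factor have finitely many common points in the projective plane. So two independent members of $I$ can be written as $\ell\ell_1,\ell\ell_2$, with real linear forms $\ell,\ell_1,\ell_2$. At most one of their common projective zeros lies off the line $\ell=0$. Every member of $I$ therefore has infinitely many zeros on this line, and $I=\ell W$ for a space $W$ of linear forms with $\dim W\ge2$.

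We check \eqref{eq:cap}. A form $p\in\bigcap I_\omega$ vanishes on $Z(I)$, so $p=\ell\ell'$ with $\ell'$ linear. If $\dim W=3$, then $p\in I$. Otherwise $W$ consists of the linear forms vanishing at some $\omega\in Z(I)$. Here $\ell(\omega)\ne0$, for otherwise all members of $I$ would have zero gradient at $\omega$. Thus $p(\omega)=0$ gives $\ell'\in W$. Again Proposition \ref{prop:forms} applies.

\textbf{C. Assume that some zero is not curvilinear.} Move it to $(0,0,1)$. All gradients vanish there, so $I\subset\Span\{x^2,xy,y^2\}$. We use Proposition \ref{prop:arcs} with $d=2$, with $\phi$ the identity, and with $V$ containing $V_0=\{(0,0),(1,0),(0,1)\}$. No non-zero affine function vanishes on $V_0$, so the members of $\Top(V)$ have no constant or linear terms. Hence $K$ consists of the quadratic forms $q(x,y)$ that agree on $V$ with an affine function. If $\dim I=3$, take $V=V_0$.

Let $\dim I=2$. Identifying forms with symmetric matrices, we have $I=\{q:\tr(qB)=0\}$ for a non-zero symmetric $2\times2$ matrix $B$. Linear changes of $(x,y)$ act on $B$ by congruence. By Sylvester's law of inertia, the sign of $\det B$ (positive, zero or negative) therefore determines $I$ up to equivalence. Take $V=V_0\cup\{(a,a)\}$ with $a>0$. A form $q$ agrees on $V$ with an affine function exactly when $q(a,a)=a\,q(1,0)+a\,q(0,1)$, that is, when
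\[
\tr(qB_a)=0,\qquad B_a=\begin{pmatrix}a-1&a\\a&a-1\end{pmatrix}.
\]
This condition is non-trivial, so the polynomials of degree at most $2$ restrict onto $\R^V$, as Proposition \ref{prop:arcs} requires. Since $\det B_a=1-2a$ takes all three signs, $I$ is realizable.
\end{proof}

Corollary \ref{cor:23} and Propositions \ref{prop:small}, \ref{prop:32} and \ref{prop:23} establish \eqref{eq:goal} in all cases. This proves Theorem \ref{thm:main}.

\section{The classification of closed ideals}\label{sec:class}

By Section \ref{sec:small}, every ideal is closed when $m=1$, and only $\{0\}$ and the whole ring are closed when $n=1$. The other classification results of \cite{FS2} can also be read off from the proofs above.

\begin{corollary}\label{cor:class}
The following lists contain exactly one ideal from each equivalence class of closed ideals.
\begin{enumerate}
\item In $\cP_0^m(\R^2)$, $m=2,3$: the whole ring, $\{0\}$ and $\langle x\rangle_m$; the spaces $D\cdot H_{m-\deg D}$, where $D\in\{x,x^2,xy,x^3,x^2y,xy(x+y)\}$ and $\deg D\le m$; and, if $m=3$, the six ideals \eqref{eq:six}.
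\item In $\cP_0^2(\R^3)$:
\begin{enumerate}
\item $\langle z\rangle_2+I'$, where $I'$ is one of the six ideals listed for $\cP_0^2(\R^2)$;
\item $\{0\}$, $\langle x^2\rangle_2$, $\langle x^2+y^2\rangle_2$, $\langle x^2-y^2\rangle_2$, $\langle x^2+y^2-z^2\rangle_2$;
\item $I(\lambda)=\{p\in H_2:\ \prod_j(t-j)^{\lambda_j}\text{ divides }p(t,t^2,1)\}$, where $\lambda$ is one of the ten partitions of $1$, $2$, $3$ or $4$ with all parts at most $3$;
\item $\langle xy,xz\rangle_2$, $\langle x^2,xy,xz\rangle_2$;
\item $\langle x^2,xy,y^2\rangle_2$, $\langle xy,x^2-y^2\rangle_2$, $\langle x^2,xy\rangle_2$, $\langle x^2,y^2\rangle_2$.
\end{enumerate}
\end{enumerate}
Thus there are $6$, $15$ and $27$ classes in $\cP_0^2(\R^2)$, $\cP_0^3(\R^2)$ and $\cP_0^2(\R^3)$ respectively.
\end{corollary}

\begin{proof}
In these rings closed means realizable. A coordinate change preserves orders, and acts on lowest forms through its linear part.

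(1) Ideals with a jet of order $1$ are covered by Lemma \ref{lem:linear} and (A3). By \eqref{eq:order} and \eqref{eq:cap}, a non-zero closed $I\subset H_m$ consists of the multiples of a non-constant product $D$ of real linear forms. Conversely, such a space satisfies \eqref{eq:cap} and determines $D$ up to a scalar. The listed $D$ represent these products up to linear changes of variables. When $m=3$ and the least order is $2$, Section \ref{sec:32} leads to \eqref{eq:six}. The first two ideals there are singled out by their quadratic parts. The other four are distinguished by their dimension and by whether they contain the square of a jet of order $1$, which happens exactly when $c=0$.

(2) Lemma \ref{lem:linear} and (A3) give (a). These ideals have different dimensions, except for $\langle z,x^2\rangle_2$ and $\langle z,xy\rangle_2$, whose lowest forms vanish simultaneously on one line and on two lines respectively. Corollary \ref{cor:23} and Sylvester's law give (b). Cases B and C of Section \ref{sec:23}, which make no use of closedness, give (d) and (e); the dimension and the sign of $\det B$ distinguish their members. It remains to identify Case A with (c).

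Let $I$ be as in Case A. As $Z(I)$ is finite, some $Q\in I$ has non-zero gradient at every point of $Z(I)$. If $Q$ is degenerate, then $Q=xy$ in suitable coordinates, and $(0,0,1)\notin Z(I)$. Adding a small multiple of a member of $I$ that does not vanish at $(0,0,1)$ makes $Q$ non-degenerate. So $I$ contains a non-degenerate form with a real zero. We may take it to be $x^2-yz$, with the common projective zeros of $I$ at points $(t_j,t_j^2,1)$. The map $p\mapsto p(t,t^2,1)$ sends $H_2$ onto the polynomials of degree at most $4$, with kernel $\R(x^2-yz)$. By \eqref{eq:order} and \eqref{eq:cap}, $I$ is the preimage of the multiples of $\prod(t-t_j)^{\lambda_j}$, where $1\le\lambda_j\le3$. Since $\dim I\ge2$, we have $\sum\lambda_j\le4$.

M\"obius transformations of $t$ are induced by linear maps of $\R^3$, so up to three points $t_j$ can be moved to $1,2,3$, in any order. If there are four, $I$ consists of the conics through four points, no three collinear, and all such quadruples are projectively equivalent. Hence $I$ is equivalent to $I(\lambda)$. Conversely, \eqref{eq:order} shows that $I(\lambda)$ satisfies \eqref{eq:cap}, and that the $\lambda_j$ are the codimensions in $H_2$ of the spaces $I(\lambda)_\omega$. So $I(\lambda)$ is realizable, and $\lambda$ is an invariant.
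\end{proof}

\begin{remark}
The two lists for the plane agree with \cite[Theorems 1.3 and 1.4]{FS2}. The list in \cite[Theorem 1.5]{FS2} has $28$ entries, which are stated to be pairwise non-equivalent. Two of them are in fact equivalent: the ideal $\langle x^2,xy+xz+yz\rangle_2=\langle x^2,(x+y)(x+z)\rangle_2$ becomes $\langle x^2,yz\rangle_2$ in the coordinates $(x,x+y,x+z)$. This does not affect Theorem \ref{thm:main}.
\end{remark}

\end{document}
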